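\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vol}{\,d\mathrm{vol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The Bergman shift on convex domains]
{Hessenberg matrices and ratio asymptotics for the Bergman shift on convex domains in $\C^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any bounded convex domain in $\C^d$. Each direction at infinity determines a sequence of Bergman polynomials of $G$, and with it a Hessenberg matrix for the Bergman shift. We prove that this matrix is asymptotically Toeplitz. The limiting symbols are Lempert's extremal maps, which replace the exterior conformal map in several variables. We also prove ratio asymptotics for the Christoffel--Darboux kernels, uniformly on all of $\C^d$, with an error bound that depends only on the degree and the dimension. The same bound holds for real convex bodies. No smoothness of the boundary is needed. The results yield an algorithm that computes the extremal maps from the moments of $G$.
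\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Let $G$ be a bounded convex domain in $\C^d$, $d\ge1$, and equip the space $\cP$ of holomorphic polynomials with the inner product
$$
\langle f,g\rangle:=\int_G f\overline{g}\vol .
$$
Let $\cP_n$ consist of the polynomials of total degree at most $n$, and let $\Pi_n$ be the orthogonal projection onto $\cV_n:=\cP_n\ominus\cP_{n-1}$. We write $K_n(z,\zeta)$ for the reproducing kernel of $\cP_n$, the \emph{Christoffel--Darboux kernel}, and put $K_n(z):=K_n(z,z)$. The product $z\cdot\zeta:=\sum z_i\zeta_i$ is bilinear.

The \emph{Bergman shift} of $G$ is the $d$-tuple of operators $f\mapsto z_if$. It has block Hessenberg form with respect to the spaces $\cV_n$. For $d\ge2$ the blocks grow with $n$, and we describe them one direction at a time. Fix $c\in\C^d\setminus\{0\}$, and let $f^{[n]}$ be the homogeneous part of degree $n$ of $f$. There are a unique unit vector $p_n=p_n(\cdot\,;c)\in\cV_n$ and a unique number $\lambda_n=\lambda_n(c)>0$ such that
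\begin{equation}\label{eq:pn}
f^{[n]}(c)=\lambda_n\langle f,p_n\rangle,\quad f\in\cP_n .
\end{equation}
We call the $p_n$ the \emph{Bergman polynomials of $G$ in the direction $c$}. They are orthonormal, and $p_n(wc)=\lambda_nw^n+\cdots$. Their Hessenberg matrix has the vector entries
\begin{equation}\label{eq:b}
b_{j,n}=b_{j,n}(c):=\langle zp_n,p_j\rangle\in\C^d,\qquad
b_{n+1,n}=\frac{\lambda_n}{\lambda_{n+1}}\,c ,
\end{equation}
with $b_{j,n}=0$ for $j>n+1$. For $d=1$ and $c>0$ these are the classical objects. In general the vectors $\lambda_np_n$ depend antiholomorphically on $c$ and span $\cV_n$. By polarization, the functions $\lambda_j\lambda_nb_{j,n}$ of $c$ therefore determine all the blocks of the shift.

In the plane, Saff and Stylianopoulos \cite{SS} proved that the diagonals of (\ref{eq:b}) converge to the Laurent coefficients of the exterior conformal map, for Jordan domains that are smooth enough or piecewise analytic without cusps. Beckermann and Stylianopoulos \cite{BS} improved the rates and treated a class of quasiconformal curves. Both papers rest on strong asymptotics for $p_n$. Simanek \cite{Si} studied, for general planar measures, the link between convergence of the diagonals and ratio asymptotics.

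For $d\ge2$ the general theory outside $G$ gives $n$-th root asymptotics: $K_n^{1/n}\to e^{2V}$, where
$$
V(z):=\sup\Big\{\frac1n\log|f(z)|:\ n\ge1,\ f\in\cP_n,\ |f|\le1\text{ on }G\Big\}
$$
is the Siciak--Zaharjuta extremal function; see \cite{Ze,BlSh}. Beckermann, Putinar, Saff and Stylianopoulos \cite{BPSS} base their sharpest results on perturbed kernels on ratio asymptotics, and obtain them for $d=1$. They point to the lack of kernel asymptotics as the obstacle in several variables.

A substitute for the conformal map is available. Put $\Delta:=\{w:1<|w|\le\infty\}$ and $\T:=\partial\Delta$, and let $\mu$ be normalized arc length on $\T$. A holomorphic map
\begin{equation}\label{eq:psi}
\psi(w)=bw+b_0+\frac{b_1}{w}+\frac{b_2}{w^2}+\cdots,\quad |w|>1,\quad b,b_k\in\C^d,
\end{equation}
is \emph{admissible} if $\psi(w)-bw$ is bounded and $\psi(w)\in\overline G$ for almost every $w\in\T$. The leading coefficients $b$ of the admissible maps form a compact, convex, balanced neighborhood $\cI$ of the origin. Following \cite{BLM}, we call it the \emph{Robin indicatrix}. An admissible map is \emph{extremal} if $b\in\partial\cI$. For $d=1$, $\cI$ is the disk whose radius is the capacity of $G$, and the extremal maps are the conformal maps onto the exterior of $G$. For general $d$, the images of the extremal maps cover $\C^d\setminus\overline G$, and
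\begin{equation}\label{eq:LM}
V(\psi(w))=\log|w|\quad\text{for every extremal }\psi .
\end{equation}
This goes back to Lempert \cite{Le} and Momm \cite{Mo}. Section~\ref{sec:maps} gives short proofs of the facts we use.

The purpose of this paper is to show that the extremal maps govern the Bergman shift of every convex domain, and that $K_{n+1}/K_n\to e^{2V}$. We use no strong asymptotics. Instead, convexity provides two kinds of operators with nonnegative real part: multiplications by supporting affine functions, which raise the degree, and generators of homotheties, which move it downwards. The theorems follow from comparing the two.

\section{Main results}\label{sec:main}

The theorems below are proved in Section~\ref{sec:proofs}. Throughout, $C$ denotes constants that depend only on $d$, and $\kappa$ denotes absolute constants.

\begin{theorem}\label{th:hess}
Let $G\subset\C^d$ be a bounded convex domain and let $c\in\partial\cI$. Then, for $n\ge1$,
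\begin{equation}\label{eq:sub}
\Big|\frac{\lambda_n}{\lambda_{n+1}}-1\Big|\le Cn^{-1/4},
\end{equation}
so that $b_{n+1,n}\to c$, and for $0\le k\le n$,
\begin{equation}\label{eq:toep}
|b_{n+1-k,n+1}-b_{n-k,n}|\le C\diam(G)\,(k+1)^\kappa\, n^{-1/24}.
\end{equation}
If $b_{n-k,n}\to b_k$ for all $k\ge0$ along a sequence $n\to\infty$, then $cw+\sum_{k\ge0}b_kw^{-k}$ is an extremal map.

If $G$ is strictly convex, there is exactly one extremal map $\Psi_c(w)=cw+\sum_{k\ge0} b_k(c)w^{-k}$ with leading coefficient $c$, and
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}b_{n-k,n}(c)=b_k(c),\quad k=0,1,\ldots,
\end{equation}
uniformly for $c\in\partial\cI$.
\end{theorem}

Estimate (\ref{eq:sub}) is ratio asymptotics at infinity. The next theorem gives it at every finite point, whether outside $G$, inside $G$ or on the boundary.

\begin{theorem}\label{th:ratio}
There is an absolute constant $\gamma>0$ such that, for every bounded convex domain $G\subset\C^d$ and every $n\ge1$,
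\begin{equation}\label{eq:ratio}
\sup_{z\in\C^d}\Big|e^{2V(z)}\frac{K_n(z)}{K_{n+1}(z)}-1\Big|\le Cn^{-\gamma}.
\end{equation}
On the set where $V\ge\delta>0$ one can take $\gamma=1/6$, with a constant depending on $d$ and $\delta$.
\end{theorem}

The bound does not depend on $G$, so the domain may be allowed to collapse.

\begin{corollary}\label{cor:real}
Theorem~\ref{th:ratio} also holds for the kernels of Lebesgue measure on any convex body in $\mathbb R^d$, with $V$ the extremal function of that body.
\end{corollary}

More can be said when the boundary is curved. We call $G$ \emph{uniformly convex} if there is $\varrho>0$ such that
\begin{equation}\label{eq:uc}
\re\,\nu\cdot(a-z)\ge\varrho\,|\nu|\,|z-a|^2,\quad z\in\overline G,
\end{equation}
whenever $\nu\in\C^d$ and $a$ maximizes $\re\,\nu\cdot z$ over $\overline G$. Corners are permitted: a finite intersection of balls is an example.

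\begin{theorem}\label{th:uc}
Assume that $G$ is uniformly convex.
\begin{enumerate}[\rm(a)]
\item For $c\in\partial\cI$ and $n\ge1$,
$$
\Big\|zp_n-c\,p_{n+1}-\sum_{k=0}^nb_k(c)\,p_{n-k}\Big\|\le C(G)\,n^{-1/4}.
$$
\item The measures $|p_n|^2\vol$ on $G$ converge weak-$*$ to the image of $\mu$ under $\Psi_c$.
\item If $z,\tilde z\notin\overline G$ do not lie in the image of one extremal map, then
$$
\lim_{n\to\infty}\frac{K_n(\tilde z,z)}{\sqrt{K_n(z)K_n(\tilde z)}}=0 .
$$
\end{enumerate}
\end{theorem}

The quotient in (c) is the normalized kernel of \cite{BPSS}. The hypothesis of (c) can be met only when $d\ge2$.

\begin{remark}
Theorem~\ref{th:hess} concerns the functions $b_{j,n}(c)$, which are the Berezin symbols of the blocks. It makes no assertion about the blocks in operator norm. We do not claim that the exponents above are sharp; for $d=1$ and regular boundaries, \cite{SS,BS} give better ones without convexity. For $d\ge2$, convexity cannot be replaced by a topological or biholomorphically invariant hypothesis; see Example~\ref{ex:nonconvex}.
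\end{remark}

\section{A recovery algorithm}\label{sec:alg}

Averaging along the diagonals gives approximations that are always admissible, and that obey better bounds than the single entries.

\medskip
\noindent{\tt Algorithm for the extremal maps}
\begin{enumerate}[1.]
\item \textit{From the moments $\langle z^\alpha,z^\beta\rangle$, $|\alpha|,|\beta|\le n+1$, compute orthonormal bases of $\cV_0,\ldots,\cV_n$.}
\item \textit{Choose a direction $e\ne0$. Obtain $p_j$ by normalizing $\sum_q\overline{q^{[j]}(e)}\,q$, where $q$ runs over the basis of $\cV_j$. Compute $b_{j,k}$ for $j,k\le n$.}
\item \textit{With $m:=\lfloor n/2\rfloor$, put $x_j:=\sin\dfrac{\pi(j-m)}{n-m+1}$ for $m<j\le n$, and $x_j:=0$ otherwise.}
\item \textit{Return the Laurent polynomial}
$$
\Psi^{(n)}(w):=\sum_{j,k}x_jx_k\,b_{j,k}\,w^{j-k}\Big/\sum_jx_j^2 .
$$
\end{enumerate}

Multiplying $e$ by a positive number does not change the $p_j$, so no prior knowledge of $\cI$ is needed.

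\begin{theorem}\label{th:alg}
Let $G$ be a bounded convex domain, and let $c$ be the positive multiple of $e$ that lies on $\partial\cI$. Then $\Psi^{(n)}$ maps $\T$ into $G$, and its leading coefficient is $\rho_nc$, where
\begin{equation}\label{eq:rho}
0\le1-\rho_n\le\frac{2d}{n}+\frac{4\pi^2}{n^2}.
\end{equation}
If $G$ is uniformly convex, then also $\int_\T|\Psi^{(n)}-\Psi_c|\,d\mu\le C(G)\,n^{-1/2}$.
\end{theorem}

\section{Examples}

\begin{example}
For the unit ball, $\cI=\overline G$ and $\Psi_c(w)=cw$. If $|c|=1$, then $p_n$ is a multiple of $(\overline c\cdot z)^n$ and
$$
\frac{\lambda_n}{\lambda_{n+1}}=\sqrt{\frac{n+1}{n+d+1}} .
$$
Hence the order $d/n$ in (\ref{eq:rho}) is sharp.
\end{example}

\begin{example}\label{ex:nonconvex}
The nonconvex domain $G=\{|z_1|<1,\ |z_2-2z_1^2|<1\}$ is the image of the bidisk under a polynomial automorphism of $\C^2$. For $c=(1,0)$ its subdiagonal diverges.

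To see this, give $z_1$ weight $1$ and $z_2$ weight $2$. Polynomials of different weights are orthogonal, and $f^{[n]}(c)$ depends only on the component of $f$ of weight $n$. The polynomials of weight $n$ lie in $\cP_n$ and have the orthogonal basis $z_1^{n-2j}(z_2-2z_1^2)^j$, $0\le j\le n/2$. Therefore
$$
\pi^2\lambda_n^2=\sum_{0\le j\le n/2}4^j(j+1)(n-2j+1).
$$
This is asymptotic to $\frac{20}{9}m4^m$ for $n=2m$, and to $\frac{32}{9}m4^m$ for $n=2m+1$. So $\lambda_n^2/\lambda_{n+1}^2$ tends to $5/8$ along even $n$ and to $2/5$ along odd $n$.
\end{example}

\section{Proofs}\label{sec:proofs}

After a translation we may assume $0\in G$. If $H$ is holomorphic in $\Delta$ and $\re H\ge0$, the Herglotz formula gives
\begin{equation}\label{eq:harnack}
\frac{|w|-1}{|w|+1}\re H(\infty)\le\re H(w)\le\frac{|w|+1}{|w|-1}\re H(\infty)
\end{equation}
and
\begin{equation}\label{eq:cara}
|H(w)-H(\infty)|\le\frac{2\re H(\infty)}{|w|-1}.
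\end{equation}
We call a family $F(w)$ of operators on $\cP$ \emph{accretive} if each function $\langle F(w)f,f\rangle$ is holomorphic in $\Delta$ and has nonnegative real part. We then put $Q_F(f):=\re\langle F(\infty)f,f\rangle$. The matrix Herglotz formula on the span of $f$ and $g$, together with the Cauchy--Schwarz inequality, gives
\begin{equation}\label{eq:opcara}
|\langle(F(w)-F(\infty))g,f\rangle|\le\frac{2}{|w|-1}\sqrt{Q_F(f)\,Q_F(g)} .
\end{equation}

\subsection{Extremal maps}\label{sec:maps}

The first lemma is the description of extremal maps by a dual map, as in \cite{Le,Mo}. The proof is the Hahn--Banach argument introduced for complex geodesics by Royden and Wong \cite{RWK}.

\begin{lemma}\label{lem:dual}
{\rm(a)} Let $\psi$ be extremal, with leading coefficient $c$. There is a $\C^d$-valued function $\xi(w)=\eta/w+\cdots$ in $H^1(\Delta)$ such that $\eta\cdot c=1$ and, for almost every $w\in\T$,
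\begin{equation}\label{eq:dual}
\re\,\xi(w)\cdot(\psi(w)-z)\ge0,\quad z\in\overline G .
\end{equation}
{\rm(b)} Every point outside $\overline G$ equals $\psi(R)$ for some extremal $\psi$ and some $R>1$.
\end{lemma}

\begin{proof}
In each case we find a linear functional $\Lambda$ whose real part attains its maximum over the admissible maps at $\psi$, the maximum being $1$. In (a), let $\Lambda(\varphi):=\eta\cdot b$, where $b$ is the leading coefficient of $\varphi$ and $\eta$ supports $\cI$ at $c$.

In (b), let $\zeta\notin\overline G$, and let $E_R$ be the compact convex set of values at $R$ of the admissible maps. It contains $\overline G$, and it contains $\zeta$ when $R$ is large. By the Poisson formula, $\varphi(R)-(R-1/R)b\in\overline G$ for admissible $\varphi$. Thus $\zeta\notin E_R$ for $R$ near $1$, and by normal families there is a least $R>1$ with $\zeta=\psi(R)$ for an admissible $\psi$. Suppose that $t\zeta=\varphi(R)$ with $t>1$ and $\varphi$ admissible. For $R'$ slightly less than $R$, the map $\varphi/t+\zeta-\varphi(R')/t$ is admissible and sends $R'$ to $\zeta$, a contradiction. Hence $\zeta\in\partial E_R$, and we take $\Lambda(\varphi):=\theta\cdot\varphi(R)$, where $\theta$ supports $E_R$ at $\zeta$.

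For $\varphi\in C(\T,\C^d)$, let $q(\varphi)$ be the maximum over $\T$ of the Minkowski functional of $G$ at $\varphi(w)$. Then $\re\Lambda\le q$ on the Laurent polynomials of the form (\ref{eq:psi}). By the Hahn--Banach theorem, there is a $\C^d$-valued measure $\nu$ that represents $\Lambda$ on these polynomials and satisfies $\re\int\varphi\cdot d\nu\le q(\varphi)$ for all continuous $\varphi$. The measure $\nu$ in case (a), and the measure $|w-R|^2\nu$ in case (b), annihilates $w^{-k}$ for all $k\ge0$. By the theorem of F.\ and M.\ Riesz it equals $\xi\,d\mu$, where $\xi=\eta/w+\cdots$ is a nonzero element of $H^1(\Delta)$.

Fej\'er means now show that $\re\int\varphi\cdot d\nu\le1$ for every measurable $\varphi:\T\to\overline G$, with equality for $\varphi=\psi$. Replacing $\psi$ by a constant $z\in\overline G$ on an arbitrary measurable set gives (\ref{eq:dual}).

Let $c$ be the leading coefficient of $\psi$. For admissible $\varphi$ with leading coefficient $b$,
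\begin{equation}\label{eq:gap}
\re\,\eta\cdot(c-b)=\int_\T\re\,\xi\cdot(\psi-\varphi)\,d\mu\ge0,
\end{equation}
with strict inequality for $\varphi=0$. So $\eta\neq0$ and $c\in\partial\cI$, which proves (b). Since $\cI$ is balanced, $\eta\cdot c$ is real, and in case (a) it equals $1$.
\end{proof}

From now on $\psi$, $c$, $\xi$ and $\eta$ are as in Lemma~\ref{lem:dual}(a), and
$$
\ell_w(z):=\xi(w)\cdot(\psi(w)-z).
$$
For $z\in\overline G$ this is an $H^1$ function of $w$ with nonnegative real part, and $\ell_\infty(z)=1$. Likewise $\re\,\xi(w)\cdot(\psi(w)-\psi(e^{i\theta}w))\ge0$ in $\Delta$ for real $\theta$. Differentiation at $\theta=0$ shows that $w\,\xi\cdot\psi'$ is real, and so
\begin{equation}\label{eq:one}
w\,\xi(w)\cdot\psi'(w)\equiv1 .
\end{equation}
The next lemma adapts the classical bound for the Faber polynomials of a convex planar set \cite{KP}.

\begin{lemma}\label{lem:faber}
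For $R>1$ and $m\ge0$ there is $f\in\cP_m$ with $|f|\le1$ on $G$ and $|f(\psi(R))|\ge R^m/5$. Moreover, \eqref{eq:LM} holds.
\end{lemma}

\begin{proof}
Expand $1/\ell_s(z)=\sum_{m\ge0}f_m(z)s^{-m}$. Then $f_m\in\cP_m$, and $|f_m|\le2$ on $\overline G$ by Carath\'eodory's coefficient inequality. Put $x=1/w$ and $y=1/s$. Then
$$
\ell_s(\psi(w))=\Big(1-\frac yx\Big)P(x,y),\qquad
P(x,y):=s\,\xi(s)\cdot\frac{\psi(s)-\psi(w)}{s-w}.
$$
The function $P$ is holomorphic near $(0,0)$, and $P(x,x)=1$ by (\ref{eq:one}). Hence $1/P=1+(x-y)P_1$ with $P_1$ holomorphic there, and
$$
\frac1{\ell_s(\psi(w))}=\frac1{1-y/x}+xP_1(x,y).
$$
Comparing coefficients of $y^m$, we see that $f_m(\psi(w))-w^m$ is bounded at infinity. By the maximum principle its modulus is at most $3$. Take $f=1$ if $R^m\le5$, and $f=f_m/2$ otherwise.

It follows that $V(\psi(R))\ge\log R$. The maximum principle, applied to $w^{-m}f(\psi(w))$ for $f\in\cP_m$, gives the opposite inequality. A rotation of $w$ completes the proof of (\ref{eq:LM}).
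\end{proof}

\subsection{Two accretive families}

Define operators on $\cP$ by
$$
L:=\sum j\,\Pi_j,\quad A:=\sum\Pi_{j+1}(\eta\cdot z)\Pi_j,\quad
B:=\sum\Pi_j(c\cdot\partial)\Pi_{j+1},
$$
where $\partial=(\partial/\partial z_1,\ldots,\partial/\partial z_d)$. Put $U_w:=\sum w^j\Pi_j$ and $D_a:=(z-a)\cdot\partial+d$, and let
$$
Y(w):=U_w\,\ell_w\,U_w^{-1},\qquad X(w):=U_wD_{\psi(w)}U_w^{-1}.
$$

\begin{lemma}\label{lem:XY}
Both families are accretive, with $Y(\infty)=I-A$ and $X(\infty)=L+d-B$. The block $\Pi_jY\Pi_k$ vanishes for $j>k+1$. The block $\Pi_jX\Pi_k$ vanishes for $j>k$ and equals $(k+d)\Pi_k$ for $j=k$. Furthermore,
\begin{equation}\label{eq:blocks}
\begin{aligned}
\|\Pi_j(Y(w)-I)\Pi_k\|&\le\frac{2|w|^{j-k}}{|w|-1},&& j\le k+1,\\
\|\Pi_jX(w)\Pi_k\|&\le2(k+d)|w|^{j-k+1},&& j<k.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in\overline G$ and $0<t\le1$. By convexity and a change of variables,
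$$
t^{2d}\int_G|f(a+t(z-a))|^2\vol\le\|f\|^2 .
$$
Differentiation at $t=1$ gives
\begin{equation}\label{eq:Da}
\re\langle D_af,f\rangle\ge0,\quad a\in\overline G .
\end{equation}
Conjugation by $U_w$ multiplies the $(j,k)$ block by $w^{j-k}$. This gives the stated form of the blocks and the values at infinity, and shows that all matrix elements lie in $H^1(\Delta)$. For $w\in\T$ the operator $U_w$ is unitary. So $Y(w)$ and $X(w)$ have nonnegative real part almost everywhere on $\T$, by (\ref{eq:dual}) and (\ref{eq:Da}), and hence in $\Delta$.

The first bound in (\ref{eq:blocks}) follows from (\ref{eq:cara}) applied to $\ell_w(z)$. For $w\in\T$ and $j<k$, the Cauchy--Schwarz inequality for the real part of $X(w)$ gives $\|\Pi_jX(w)\Pi_k\|\le2\sqrt{(j+d)(k+d)}$. The Schwarz lemma then yields the second bound.
\end{proof}

Now fix $1<R<\infty$, and put
$$
\tau:=\frac{R+1}{R-1},\qquad R_1:=\frac{R+1}{2}.
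$$
\emph{The symbols $\lesssim$ and $O(\cdot)$ will conceal factors of the form $C\tau^\kappa$.} Let $F$ be $Y$ or $X/n$. By Lemma~\ref{lem:XY},
\begin{equation}\label{eq:decay}
\sum_j(1+|j-k|)^2\,\|\Pi_jF(w)\Pi_k\|\lesssim1,\quad R_1\le|w|\le\infty,\quad k\le2n .
\end{equation}

We shall pair polynomials with formal series $u=\sum u_j$, $u_j\in\cV_j$. For a finitely supported sequence $x$ we write $xu:=\sum x_ju_j$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$.

The following lemma is the main step. It says that a bounded series which nearly annihilates the ranges of both $Y(R)$ and $X(R)$ is nearly invariant under $A$ and $A^*$.

\begin{lemma}\label{lem:rigid}
Let $n\ge216$, $1/n\le\varepsilon\le1$ and $N:=\varepsilon^{-2/3}$. Suppose that $\|u_j\|\le1$ for $j\le2n$, and that for both $F=Y$ and $F=X/n$,
\begin{equation}\label{eq:null}
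|\langle F(R)g,u\rangle|\le\varepsilon\|g\|,\quad g\in\cV_k,\quad|k-n|\le3N .
\end{equation}
Put $x_j:=\chi((j-n)/N)$. Then $Q_Y(xu)\lesssim\varepsilon^{1/3}$, and
\begin{equation}\label{eq:inv}
\|A^*u_{n+1}-u_n\|+\|Au_n-u_{n+1}\|\lesssim\varepsilon^{1/6}.
\end{equation}
If $v$ satisfies the same hypotheses as $u$, then
\begin{equation}\label{eq:const}
|\langle v_{n+1},u_{n+1}\rangle-\langle v_n,u_n\rangle|\lesssim\varepsilon^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $3N\le n/2$ and $N/n\le N\varepsilon=N^{-1/2}$. Let $s=1$ for $F=Y$, and $s=-1$ for $F=X/n$. For $|k-n|\le3N$ put
$$
a_{jk}:=\langle F(R)u_k,u_j\rangle,\quad J_k:=\sum_j(j-k)a_{jk},\quad\sigma_k:=\|u_k\|^2 .
$$
By (\ref{eq:null}), $|\sum_ja_{jk}|\le\varepsilon$.

\emph{Step 1.} Let $y$ be a real sequence supported in $|j-n|\le3N$, with $y_j=O(1)$ and $y_{j+1}-y_j=O(1/N)$. We claim that
\begin{equation}\label{eq:flux}
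\sum_ky_k^2J_k=-s\sum_ky_k^2\sigma_k+O(N^{1/2}).
\end{equation}
For real $\theta$, consider
$$
H(w,\theta):=\sum_{j,k}e^{i(j-k)\theta}y_jy_k\langle F(w)u_k,u_j\rangle .
$$
This equals $\langle F(w)g,g\rangle$ with $g=\sum e^{-ik\theta}y_ku_k$, so $\re H\ge0$. By (\ref{eq:decay}),
$$
H(R,0)=\sum_ky_k^2\sum_ja_{jk}+\sum_{j,k}y_k(y_j-y_k)a_{jk}=O(N\varepsilon+1)=O(1).
$$
From (\ref{eq:harnack}) and (\ref{eq:cara}) we get $H(w,0)=O(1)$ for $R_1\le|w|\le\infty$. For these $w$ we also have $\partial_\theta^2H=O(N)$, by (\ref{eq:decay}). A nonnegative $C^2$ function $h$ on $\mathbb R$ satisfies $h'(0)^2\le2h(0)\sup|h''|$. Hence
$$
|\re\,\partial_\theta H(w,0)|\lesssim N^{1/2},\quad|w|\ge R_1 .
$$
Add a constant to $\partial_\theta H(w,0)$ to make its real part nonnegative, and apply (\ref{eq:cara}) in $|w|>R_1$. Since $R/R_1-1=1/\tau$, we obtain
\begin{equation}\label{eq:transfer}
\partial_\theta H(R,0)=\partial_\theta H(\infty,0)+O(N^{1/2}).
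\end{equation}
The left side is $i\sum y_k^2J_k+O(1)$, by (\ref{eq:decay}). By Lemma~\ref{lem:XY}, $H(\infty,\theta)=\alpha-e^{is\theta}\beta$, where
$$
\alpha=\sum y_k^2\sigma_k+O(N^2/n),\qquad\alpha-\beta=H(\infty,0)=O(1).
$$
Thus $\partial_\theta H(\infty,0)=-is\sum y_k^2\sigma_k+O(N^{1/2})$, and (\ref{eq:transfer}) gives (\ref{eq:flux}).

\emph{Step 2.} Put $f:=xu$ and $x_k':=N^{-1}\chi'((k-n)/N)$. Then $x_j=x_k+(j-k)x_k'+O((j-k)^2/N^2)$, and so
$$
\langle F(R)f,f\rangle=\sum_kx_kx_k'J_k+O(N\varepsilon+1/N).
$$
Apply (\ref{eq:flux}) to $y=x+Nx'$ and to $y=x-Nx'$, subtract, and divide by $4N$. This gives
$$
\langle F(R)f,f\rangle=-s\sum_kx_kx_k'\sigma_k+O(N^{-1/2}).
$$
The main terms for the two families have opposite signs, while both left sides have nonnegative real part. Adding them, we find that $\re\langle Y(R)f,f\rangle\lesssim N^{-1/2}$. By (\ref{eq:harnack}), $Q_Y(f)\lesssim N^{-1/2}=\varepsilon^{1/3}$.

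\emph{Step 3.} Let $k\in\{n,n+1\}$, and let $g\in\cV_k$ be a unit vector, so that $Q_Y(g)=1$. By (\ref{eq:null}) and (\ref{eq:decay}), $\langle Y(R)g,f\rangle=O(1/N)$. Hence (\ref{eq:opcara}) gives $\langle(I-A)g,f\rangle=O(\varepsilon^{1/6})$, that is,
$$
\|u_k-A^*u_{k+1}\|\lesssim\varepsilon^{1/6}.
$$
The Cauchy--Schwarz inequality for $Q_Y$ gives
$$
\|2u_k-A^*u_{k+1}-Au_{k-1}\|\le2\sqrt{Q_Y(f)}\lesssim\varepsilon^{1/6}.
$$
These two bounds prove (\ref{eq:inv}). Finally, both terms in (\ref{eq:const}) are within $O(\varepsilon^{1/6})$ of $\langle Av_n,u_{n+1}\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hess}}

Choose an extremal $\psi$ with leading coefficient $c$. Put $t_j:=\lambda_j/\lambda_{j+1}$, and let $p$ be the formal series $\sum p_j$. From (\ref{eq:pn}) and Euler's identity,
\begin{equation}\label{eq:AB}
A^*p_{j+1}=t_jp_j,\qquad B^*p_j=(j+1)t_j^{-1}p_{j+1}.
\end{equation}
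Let $x$ be a finitely supported nonnegative sequence that vanishes for $j<m$, where $m\ge0$. Put $\hat x_j:=x_j/\sqrt{j+d}$. Then
$$
Q_Y(xp)=\sum x_j^2-\sum t_jx_jx_{j+1},\qquad
Q_X(\hat xp)=\sum x_j^2-\sum r_jt_j^{-1}x_jx_{j+1},
$$
where
$$
r_j:=\frac{j+1}{\sqrt{(j+d)(j+d+1)}}\ge\Big(1+\frac d{m+1}\Big)^{-1},\quad j\ge m .
$$
Multiply the second identity by $1+d/(m+1)$ and add the first. We obtain
\begin{multline}\label{eq:key}
Q_Y(xp)+Q_X(\hat xp)+\sum\frac{(t_j-1)^2}{t_j}x_jx_{j+1}\\
\le\sum_{j\in\mathbb Z}(x_{j+1}-x_j)^2+\frac d{m+1}\sum x_j^2,
\end{multline}
and every term on the left is nonnegative. Taking for $x$ the indicator of $\{n,n+1\}$ shows that $t_n+1/t_n\le C$. For $n\ge216$ and
\begin{equation}\label{eq:window}
x_j=\chi\big((j-n)/\sqrt n\big),
\end{equation}
the right side of (\ref{eq:key}) is at most $Cn^{-1/2}$. This proves (\ref{eq:sub}).

Next we show that, for every $n\ge0$ and every unit vector $g\in\cV_n$,
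\begin{equation}\label{eq:pnull}
|\langle Y(R)g,p\rangle|\lesssim(n+1)^{-1/4},\qquad
|\langle X(R)g,p\rangle|\lesssim(n+1)^{3/4}.
\end{equation}
For $n<216$ this follows from (\ref{eq:blocks}). Otherwise take $x$ from (\ref{eq:window}). Put $f:=xp$ if $F=Y$, and $f:=\sqrt{n+d}\,\hat xp$ if $F=X/n$. In both cases $Q_F(f)\le Cn^{-1/2}$, and the coefficient of $p_j$ in $f$ is $1+O(|j-n|/\sqrt n)$. By (\ref{eq:decay}), replacing $p$ by $f$ changes $\langle F(R)g,p\rangle$ and $\langle F(\infty)g,p\rangle$ by $O(n^{-1/2})$. Hence (\ref{eq:opcara}) gives
$$
\langle F(R)g,p\rangle=\langle F(\infty)g,p\rangle+O(n^{-1/4}).
$$
By (\ref{eq:AB}), the first term on the right is $\langle g,p_n\rangle$ times $1-t_n$, or times $1+d/n-1/t_{n-1}$. So (\ref{eq:pnull}) follows from (\ref{eq:sub}).

Let $\phi$ be an affine function with $|\phi|\le1$ on $G$, and put $T:=R^{-1}U_R\,\phi\,U_R^{-1}$. The $(j,k)$ block of $T$ has norm at most $R^{j-k-1}$ and vanishes for $j>k+1$. Define a formal series $u$ by $\langle g,u\rangle:=\langle Tg,p\rangle$. Then $\|u_j\|\lesssim1$. Also
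$$
TY(R)=Y(R)T,\qquad TX(R)=X(R)T-T+\phi(\psi(R))/R,
$$
and $|\phi(\psi(R))|\le R$ by (\ref{eq:LM}). Therefore $u$ satisfies (\ref{eq:pnull}) as well.

After division by $C\tau^\kappa$, both $p$ and $u$ meet the hypotheses of Lemma~\ref{lem:rigid} with $\varepsilon=n^{-1/4}$. Now
$$
\langle p_n,u_n\rangle=R^{-1}\phi(\beta_n(R)),\quad\text{where}\quad
\beta_n(w):=\sum_jb_{j,n}w^{j-n}.
$$
Since $\phi$ is arbitrary, (\ref{eq:const}) yields
$$
|\beta_{n+1}(R)-\beta_n(R)|\lesssim R\diam(G)\,n^{-1/24}.
$$
Replacing $c$ by $e^{i\theta}c$ replaces $\beta_n(w)$ by $\beta_n(e^{i\theta}w)$. So the same bound holds on the whole circle $|w|=R$. Cauchy's estimate with $R=1+1/(k+1)$ gives (\ref{eq:toep}) for $n\ge216$. For smaller $n$ it is trivial.

Suppose now that $c_n\to c$ in $\partial\cI$ and $b_{n-k,n}(c_n)\to b_k$ for all $k\ge0$, along a sequence of indices $n$. Put $b_{-1}:=c$. For fixed $m$ and $w\in\T$, the vector $f=m^{-1/2}\sum_{j=n}^{n+m-1}w^{-j}p_j(\cdot\,;c_n)$ has norm one, so $\langle zf,f\rangle\in G$. By (\ref{eq:sub}) and (\ref{eq:toep}),
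$$
\langle zf,f\rangle\to\sum_{-1\le k<m}\Big(1-\frac{|k|}m\Big)b_kw^{-k}.
$$
Thus all Fej\'er means of $\sum_{k\ge-1}b_kw^{-k}$ take values in $\overline G$. The series is therefore an admissible map with leading coefficient $c$, and so it is extremal.

Finally, let $G$ be strictly convex, and let $\varphi$ be admissible with leading coefficient $c$. The nonnegative integrand in (\ref{eq:gap}) vanishes almost everywhere. Since $\xi\ne0$ almost everywhere, $\varphi=\psi$. So $\Psi_c$ is unique, and by normal families its coefficients are continuous in $c$. The previous paragraph and compactness now give (\ref{eq:lim}), uniformly in $c$.
\qed

\subsection{Proof of Theorem~\ref{th:ratio} and Corollary~\ref{cor:real}}\label{sec:ratio}

If $z\notin\overline G$, write $z=\psi(R)$ with $\psi$ extremal, so that $R=e^{V(z)}$. If $z\in\overline G$, put $R=1$ and let $X(R)$ mean $D_z$. Define $u$ by $\langle g,u\rangle:=(U_R^{-1}g)(z)$. Then
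\begin{equation}\label{eq:exact}
\langle X(R)g,u\rangle=d\,\langle g,u\rangle,\qquad\text{and}\qquad
\langle Y(R)g,u\rangle=0\ \text{ if }R>1 .
\end{equation}
Put
$$
\sigma_j:=\|u_j\|^2,\quad S_n:=\sum_{j=0}^n\sigma_j,\quad
W_n:=R^{-2n}K_n(z)=\sum_{j=0}^nR^{-2(n-j)}\sigma_j .
$$
We must estimate $W_n/W_{n+1}-1$. Multiplying $K_j(\cdot,z)$ by the polynomial of Lemma~\ref{lem:faber} (by $1$ if $R=1$) gives
\begin{equation}\label{eq:mono}
W_j\le25\,W_n,\quad j\le n .
\end{equation}
The function $f\mapsto(\re\langle X(R)f,f\rangle)^{1/2}$ is a seminorm. Its square equals $(j+d)\sigma_j$ at $f=u_j$. By (\ref{eq:exact}) and the invariance of $\cP_j$ under $X(R)$, its square equals $dS_j$ at $f=u_0+\cdots+u_j$. The triangle inequality therefore gives
\begin{equation}\label{eq:step}
(j+d)\,\sigma_j\le4d\,S_j .
\end{equation}
Also, by (\ref{eq:mono}),
\begin{equation}\label{eq:S}
S_n=W_n+(1-R^{-2})\sum_{j<n}W_j\le\big(1+25n(1-R^{-2})\big)W_n .
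\end{equation}
Since $W_n/W_{n+1}=R^2(1-\sigma_{n+1}/W_{n+1})$, these inequalities show that
\begin{equation}\label{eq:near}
\Big|\frac{W_n}{W_{n+1}}-1\Big|\le C\Big(\frac1n+R-1\Big),\quad1\le R\le2 .
\end{equation}

Now let $R>1$ and $n\ge\max(216,8d)$. By (\ref{eq:step}), $S_{j-1}\ge(1-4d/j)S_j$, and so $S_{2n}\le CS_n\le CnW_n$. Hence $\sigma_j\le CW_n$ for $n\le j\le2n$, by (\ref{eq:step}). The same bound holds for $j\le n$, by (\ref{eq:mono}). In view of (\ref{eq:exact}), Lemma~\ref{lem:rigid} applies to $u/(C\sqrt{W_n})$ with $\varepsilon=1/n$. It gives $|\sigma_{n+1}-\sigma_n|\lesssim n^{-1/6}W_n$.

Put $\sigma_{-1}:=0$. Using (\ref{eq:mono}), which also covers the small indices, we get $|\sigma_{j+1}-\sigma_j|\lesssim(j+2)^{-1/6}W_{n+1}$ whenever $-1\le j\le n$. Consequently, for all $n\ge1$,
\begin{equation}\label{eq:far}
|W_{n+1}-W_n|=\Big|\sum_{j=-1}^nR^{-2(n-j)}(\sigma_{j+1}-\sigma_j)\Big|
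\le C\tau^\kappa n^{-1/6}\,W_{n+1}.
\end{equation}
This proves the last assertion of the theorem. With $\kappa$ from (\ref{eq:far}), put $\gamma:=1/(6\kappa+6)$. Use (\ref{eq:near}) if $R-1\le n^{-\gamma}$, and (\ref{eq:far}) otherwise. This proves (\ref{eq:ratio}).

For the corollary, let $E\subset\mathbb R^d$ be a convex body, and apply the theorem to
$$
G_t:=\{x+iy:\ x\in\operatorname{int}E,\ |y|<t\}.
$$
As $t\to0$, normalized volume on $G_t$ tends weak-$*$ to normalized Lebesgue measure on $E$. The Gram matrices converge, and hence so does $K_n(z)/K_{n+1}(z)$. The supremum of each polynomial over $G_t$ decreases to its supremum over $E$, so the extremal functions converge pointwise as well.
\qed

\subsection{Proof of Theorem~\ref{th:uc}}

Suppose that $G$ contains the ball $|z|<r$ and lies in the ball $|z|<r'$. On $\T$ we have $\re\ell_w(0)\ge r|\xi(w)|$ and $|\ell_w(0)|\le r'|\xi(w)|$. The function $1/\ell_w(0)$ has positive real part and equals $1$ at infinity. By Fatou's lemma,
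\begin{equation}\label{eq:xi}
\int_\T\frac{d\mu}{|\xi|}\le\frac{r'^2}{r}\int_\T\re\frac1{\ell_w(0)}\,d\mu\le\frac{r'^2}{r}.
\end{equation}
Combine (\ref{eq:uc}), (\ref{eq:gap}), (\ref{eq:xi}) and the Cauchy--Schwarz inequality. For every admissible $\varphi$ with leading coefficient $b$ we obtain
\begin{equation}\label{eq:stab}
\Big(\int_\T|\psi-\varphi|\,d\mu\Big)^2\le C(G)\,(1-\re\,\eta\cdot b).
\end{equation}
The choice $\varphi(w)=\psi(e^{i\pi/k}w)$ shows that the coefficients of $\psi$ satisfy $|b_k|\le C(G)/k$ for $k\ge1$.

Let $u$ be any formal series, let $x$ be finitely supported with $x_n=x_{n+1}=1$, and put $f_w:=\sum x_jw^{n-j}u_j$. Then
$$
\int_\T(z-\psi(w))f_w(z)\,d\mu(w)=zu_n-c\,u_{n+1}-\sum_{k=0}^nx_{n-k}b_ku_{n-k}.
$$
By (\ref{eq:uc}) and the mean value property of $Y$,
$$
\varrho\int_\T\int_G|\xi(w)|\,|z-\psi(w)|^2|f_w|^2\vol\,d\mu
\le\int_\T\re\langle\ell_wf_w,f_w\rangle\,d\mu=Q_Y(xu).
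$$
The Cauchy--Schwarz inequality in $w$ and (\ref{eq:xi}) now give
\begin{equation}\label{eq:rec}
\Big\|zu_n-c\,u_{n+1}-\sum_{k=0}^nx_{n-k}b_ku_{n-k}\Big\|^2\le C(G)\,Q_Y(xu).
\end{equation}

(a) We may assume $n\ge216$. Take $u=p$ and $x$ from (\ref{eq:window}). Then $Q_Y(xp)\le Cn^{-1/2}$, and $\sum_k(1-x_{n-k})^2|b_k|^2\le C(G)n^{-1/2}$. So (a) follows from (\ref{eq:rec}).

(b) For $f\in\cP$, write $f(\psi(w))=\sum_k a_k(f)w^{-k}$. Multiplication by $z_i$ on $L^2(G)$ and by $\psi_i$ on $L^2(\mu)$ is bounded. Hence (a) and induction on the degree of $f$ show that
$$
\Big\|fp_n-\sum_{k\le n}a_k(f)p_{n-k}\Big\|\to0 .
$$
Thus $\langle fp_n,gp_n\rangle\to\int f(\psi)\overline{g(\psi)}\,d\mu$ for all $f,g\in\cP$. The Stone--Weierstrass theorem gives (b).

(c) Attach $\psi,c,\eta,A,u$ to $z$ as in Section~\ref{sec:ratio}, and mark the corresponding objects for $\tilde z$ with a tilde. We have $|\tilde\eta\cdot c|\le1$. In case of equality, (\ref{eq:stab}) would make $\tilde\psi$ a rotation of $\psi$, contrary to the hypothesis. So $|\tilde\eta\cdot c|<1$.

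By Theorem~\ref{th:ratio}, $\sigma_n/W_n\to1-R^{-2}>0$ and $\sigma_{n+1}/\sigma_n\to1$. For large $n$ put $e_n:=u_n/\|u_n\|$. Lemma~\ref{lem:rigid} and (\ref{eq:rec}), projected onto $\cV_{n+1}$, give $\tilde Ae_n=(\tilde\eta\cdot c)e_{n+1}+o(1)$. By (\ref{eq:inv}), $\tilde A^*\tilde e_{n+1}=\tilde e_n+o(1)$. Therefore
$$
\langle e_n,\tilde e_n\rangle=(\tilde\eta\cdot c)\langle e_{n+1},\tilde e_{n+1}\rangle+o(1),
$$
and taking upper limits of the moduli shows that $\langle e_n,\tilde e_n\rangle\to0$. Finally,
$$
K_n(\tilde z,z)=\sum_{j\le n}(R\tilde R)^j\langle u_j,\tilde u_j\rangle,
$$
while $K_n(z)$ and $K_n(\tilde z)$ tend to infinity. The Cauchy--Schwarz inequality gives (c).
\qed

\subsection{Proof of Theorem~\ref{th:alg}}

For $w\in\T$ put $f:=\sum x_jw^{-j}p_j$. Then $\Psi^{(n)}(w)=\langle zf,f\rangle/\|f\|^2$ is the barycenter of a probability measure on $G$, and so lies in $G$. By (\ref{eq:b}), the leading coefficient is $\rho_nc$ with
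$$
1-\rho_n=Q_Y(xp)\Big/\sum x_j^2\ge0 .
$$
For the sine sequence, $\sum(x_{j+1}-x_j)^2\le\pi^2(n-m+1)^{-2}\sum x_j^2$. Both $n-m+1$ and $m+1$ are at least $n/2$, so (\ref{eq:key}) gives (\ref{eq:rho}). The last assertion is (\ref{eq:stab}) with $\varphi=\Psi^{(n)}$.
\qed

\subsection*{Note on the method}
Inequality (\ref{eq:key}) is modelled on a theorem of Stampfli \cite{St}: an invertible operator is unitary if both it and its inverse have numerical range in the closed unit disk.

\end{document}
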